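# A Short Proof That Max-Min Fair MIMO Transceiver Design Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of the smallest user rate in a MIMO interference network. Razaviyayn, Hong and Luo showed that this problem is NP-hard once every node has at least two antennas. We give a short proof by reduction from graph 3-colorability. It uses one user per vertex, one user per edge, and diagonal channels with entries in $\{0,\pm1\}$. The analysis consists of one $2\times2$ matrix inverse and one chain of inequalities. The same network shows that attaining 95% of the optimal rate is also NP-hard.

## I. Introduction

We study a network of multi-antenna transmitters and receivers that share one frequency band and treat interference as noise. The design goal is max-min fairness: the transmit covariances should make the lowest user rate as large as the power budgets allow.

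The complexity of this problem depends on the number of antennas. Polynomial time algorithms exist for the scalar interference channel (IC) [2], for single-antenna receivers (MISO) [3], and for single-antenna transmitters (SIMO) [4].

For the MIMO IC with one stream per user, Liu, Dai and Luo [5] proved strong NP-hardness with at least two antennas on one side of each link and at least three on the other. Razaviyayn, Hong and Luo [1, Theorem 1] proved NP-hardness with two antennas per node and no restriction on the number of streams. They reduce from 3-SAT, representing each variable by five users, and rely on two lemmas that classify the optimal covariances of a three-user and a five-user network. Liu [6] later proved strong NP-hardness of power allocation over two subcarriers, using a lemma that confines a pair of users to two possible allocations. He applied the same technique to transceiver design with two antennas per node.

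Both [1] and [6] first use auxiliary users to force a discrete choice, and then encode a combinatorial problem in that choice. The contribution of this paper is a proof of [1, Theorem 1] without the first step. The off-diagonal entry of a $2\times2$ covariance matrix is a point in a disk. A single receiver can require two such points to be at least $120^\circ$ apart, and this requirement already expresses 3-colorability. The only outside result used for the theorem is that 3-colorability is NP-complete. The iterative algorithm of [1] is a separate topic and is not treated here.

Several ingredients come from earlier work. Reference [7] reduces 3-colorability to interference alignment, using three-antenna nodes and eleven auxiliary users per vertex. Clause or edge users that receive interference but cause none appear in [1], [6], [8]. Goemans and Williamson [9] represent three colors by the cube roots of unity, and coloring by well-separated points on a circle goes back to Vince [10]. What we believe to be new is the network of Section III and its analysis.

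Section II states the problem and Section III proves the theorem. The Appendix proves the additional result on approximation.

*Notations:* We write $\mathbf X^H$ for the conjugate transpose, $\operatorname{Tr}(\mathbf X)$ for the trace, and $\mathbf X\succeq0$ when $\mathbf X$ is Hermitian positive semidefinite. The imaginary unit is $j$, and $\bar z$ is the conjugate of $z$. Logarithms have base 2.

## II. System Model and Problem Formulation

There are $K$ users, each a transmitter-receiver pair. User $k$ has $M_k$ transmit antennas, $N_k$ receive antennas, power budget $P_k$ and noise power $\sigma_k^2>0$. The channel from transmitter $\ell$ to receiver $k$ is $\mathbf H_{k\ell}\in\mathbb C^{N_k\times M_\ell}$.

As in [1], transmitter $k$ sends $d_k$ streams through a complex beamformer $\mathbf V_k\in\mathbb C^{M_k\times d_k}$, so its covariance is the Hermitian matrix $\mathbf Q_k=\mathbf V_k\mathbf V_k^H$. User $k$ then has rate

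$$
R_k=\log\det\big(\mathbf I+\mathbf H_{kk}\mathbf Q_k\mathbf H_{kk}^H\mathbf C_k^{-1}\big),
\qquad
\mathbf C_k=\sigma_k^2\mathbf I+\sum_{\ell\ne k}\mathbf H_{k\ell}\mathbf Q_\ell\mathbf H_{k\ell}^H .
$$

With the number of streams unrestricted, the max-min problem is

$$
\max_{\mathbf Q_1,\dots,\mathbf Q_K}\ \min_k R_k
\qquad\text{s.t.}\quad \operatorname{Tr}(\mathbf Q_k)\le P_k,\quad \mathbf Q_k\succeq0,\quad k=1,\dots,K. \tag{P}
$$

The related *min-power problem* minimizes $\sum_k\operatorname{Tr}(\mathbf Q_k)$ under the same constraints and a common rate requirement $R_k\ge\gamma$.

The interfering broadcast channel of [1] lets each transmitter serve several receivers. It contains the model above as the case of one user per cell, so every hardness result below applies to it.

## III. NP-Hardness of Max-Min Covariance Design

Let $G=(\mathcal V,\mathcal E)$ be a simple graph with $\mathcal V=\{1,\dots,n\}$. Form a network with one user for each vertex and one for each edge. Every node has two antennas, and $\sigma_k^2=1$ and $P_k=2$ for all $k$. For each user $k$ and each edge $e=\{u,v\}$ with $u<v$, set

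$$
\mathbf H_{kk}=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad
\mathbf H_{eu}=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad
\mathbf H_{ev}=\begin{bmatrix}1&0\\0&-1\end{bmatrix}. \tag{1}
$$

All other channels are zero.

**Lemma 1.** *In the network (1), the optimal value of (P) is at least 1 if and only if $G$ is 3-colorable.*

*Proof.* The feasible covariances are

$$
\mathbf Q_k=\begin{bmatrix}a_k&z_k\\ \bar z_k&b_k\end{bmatrix},
\qquad a_k,b_k\ge0,\quad a_k+b_k\le2,\quad |z_k|^2\le a_kb_k .
$$

In particular, $|z_k|\le1$. A vertex receiver hears no interference, while the receiver of $e=\{u,v\}$ has

$$
\mathbf C_e=\begin{bmatrix}1+a_u+a_v&z_u-z_v\\ \bar z_u-\bar z_v&1+b_u+b_v\end{bmatrix}.
$$

Since $\mathbf H_{kk}\mathbf Q_k\mathbf H_{kk}^H=\operatorname{diag}(a_k,0)$, we have $R_k=\log\big(1+a_k[\mathbf C_k^{-1}]_{11}\big)$. Thus

$$
R_v=\log(1+a_v),\qquad R_e=\log\Big(1+\frac{a_e}{D_e}\Big),\qquad
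D_e=1+a_u+a_v-\frac{|z_u-z_v|^2}{1+b_u+b_v}, \tag{2}
$$

where $D_e>0$ because $\mathbf C_e$ is positive definite.

Suppose that $c:\mathcal V\to\{0,1,2\}$ is a proper coloring. For each vertex take $a_v=b_v=1$ and $z_v=\exp(2\pi j\,c(v)/3)$. For each edge take $\mathbf Q_e=\operatorname{diag}(2,0)$. Then $|z_u-z_v|^2=3$ and $D_e=2$ on every edge, so every rate equals 1.

Conversely, suppose that every rate is at least 1. By (2), $a_v\ge1$ for each vertex and $D_e\le a_e\le2$ for each edge. Hence every edge $\{u,v\}$ satisfies

$$
\begin{aligned}
|z_u-z_v|^2&\ge(a_u+a_v-1)(1+b_u+b_v)\\
&\ge1+a_ub_u+a_vb_v\\
&\ge1+|z_u|^2+|z_v|^2 .
\end{aligned} \tag{3}
$$

The middle step holds because $a_u+a_v-1$ is at least each of $1$, $a_u$ and $a_v$.

Write $z_v=|z_v|\exp(j\theta_v)$ with $\theta_v\in[0,2\pi)$. Expanding the left side of (3) gives $|z_u||z_v|\cos(\theta_u-\theta_v)\le-\tfrac12$. Since $|z_u||z_v|\le1$, it follows that $\cos(\theta_u-\theta_v)\le-\tfrac12$, and so $|\theta_u-\theta_v|\ge2\pi/3$. Therefore $c(v)=\lfloor3\theta_v/(2\pi)\rfloor$ is a proper 3-coloring. ∎

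The theorem of Razaviyayn, Hong and Luo now follows.

**Theorem 1.** *Problem (P) is NP-hard in the number of users $K$ when every transmitter and receiver has at least two antennas. More precisely, for any prescribed antenna numbers $M_k,N_k\ge2$, it is strongly NP-hard to decide whether the optimal value is at least 1.*

*Proof.* Deciding whether a graph is 3-colorable is NP-complete [11]. The network (1) has $K=|\mathcal V|+|\mathcal E|$ users, is built in polynomial time, and has all its data in $\{0,\pm1,2\}$. Lemma 1 therefore proves the case $M_k=N_k=2$.

For more antennas, pad the channels with zero rows and columns. The rates are then given by (2) in terms of the leading $2\times2$ blocks of the covariances. The leading block of a feasible covariance is feasible, and any feasible block extends by zeros to a feasible covariance. So the optimal value is unchanged. ∎

**Corollary 1.** *For the same antenna numbers, the min-power problem is strongly NP-hard. Both problems remain strongly NP-hard when posed over beamformers with any prescribed stream numbers $d_k\ge1$.*

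*Proof.* By Lemma 1, the min-power problem with $\gamma=1$ is feasible exactly when $G$ is 3-colorable. The covariances built from a coloring have rank one, and the converse in Lemma 1 holds for every rank. Hence the lemma remains true under the constraints $\operatorname{rank}\mathbf Q_k\le d_k$. ∎

Combined with a known result on approximate coloring, the same network gives a constant gap. This goes beyond the theorem of [1] and is proved in the Appendix.

**Proposition 1.** *With two antennas per node, it is NP-hard to distinguish instances of (P) with optimal value at least 1 from those with optimal value below $0.95$. In particular, approximating (P) within a factor of $0.95$ is NP-hard.*

We close with three remarks on the construction.

**Remark 1.** An edge receiver hears its own signal only on its first antenna. It uses the second antenna to estimate and cancel interference, and the fraction subtracted in $D_e$ is the power that it cancels. The rate requirement thus pushes $z_u$ and $z_v$ apart. The proof never determines the set of optimal covariances, which is the task of Lemmas 1 and 2 and Appendix A in [1]. Discreteness enters only when the phases are rounded.

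**Remark 2.** The choice $P_k=2$ is only a normalization. Multiplying every channel by $1+j$ and halving every covariance preserves all rates. Theorem 1 therefore also holds with $P_k=\sigma_k^2=1$, the normalization used in the proof in [1].

**Remark 3.** In (1), the second antenna of each vertex receiver and of each edge transmitter has only zero channel coefficients, so it can be removed. The problem is thus NP-hard for a network that mixes MISO and SIMO links, although networks of either kind alone are tractable [3], [4].

## IV. Appendix

### Proof of Proposition 1

We use the theorem of Khanna, Linial and Safra [12] (see also [13]): it is NP-hard to distinguish 3-colorable graphs from graphs that are not 4-colorable. By Lemma 1, it suffices to show that $G$ is 4-colorable whenever all rates in the network (1) can be made at least $0.95$.

Put $\rho=0.93$, so that $1+\rho<2^{0.95}$. If all rates are at least $0.95$, then (2) gives $a_v\ge\rho$, $b_v\le2-\rho$ and $D_e\le2/\rho$. Let $\delta=2/\rho-1-\rho$, which lies in $(0,\tfrac14)$. On an edge $\{u,v\}$, the number $a_u+a_v-\rho$ is at least each of $\rho$, $a_u$ and $a_v$. As in (3),

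$$
\begin{aligned}
|z_u-z_v|^2&\ge(a_u+a_v-\rho-\delta)(1+b_u+b_v)\\
&\ge\rho+a_ub_u+a_vb_v-\delta(5-2\rho)\\
&>|z_u|^2+|z_v|^2 ,
\end{aligned}
$$

where the last step uses $\delta(5-2\rho)<3.14/4<\rho$. Hence $\cos(\theta_u-\theta_v)<0$, so $|\theta_u-\theta_v|>\pi/2$. Therefore $c(v)=\lfloor2\theta_v/\pi\rfloor$ is a proper 4-coloring. ∎
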